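\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{[#1]_{#2}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Contractions under a Ricci bound]{Mean curvature flow of contractions under a Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:M\to N$ be a map with Lipschitz constant $L<1$ from a compact $m$-manifold into a complete manifold, where
$$\Ric_M\ge(m-1)\sigma\ge(m-1)\sec_N,\qquad\sigma>0.$$
We prove that the mean curvature flow deforms $f$ into a constant map if $L^2\sec_M>-\sigma$, or if $m\le3$, or if $N$ has bounded curvature and $L$ lies below a threshold depending only on $m$ and $\sup|\sec_N|/\sigma$. In high dimensions we construct contractions whose flow becomes singular in finite time. They show that the Ricci bound alone is not sufficient, and that the bound $\sec_M>-\sigma$ of Savas-Halilaj and Smoczyk cannot be replaced by $\sec_M>-\Lambda\sigma$ for any $\Lambda>1$.
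\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to N$ be a smooth map between Riemannian manifolds of dimensions $m\ge2$ and $n$. We call $f$ \emph{strictly length decreasing} if $df$ shortens every non-zero vector, and \emph{strictly area decreasing} if it reduces the area of every non-degenerate parallelogram. If the graph of $f$ stays a graph while it moves by mean curvature in $M\times N$, the flow yields a canonical homotopy $f_t$ of $f$.

Building on work of Wang \cite{wang}, Tsui and Wang \cite{tw} showed that this homotopy takes strictly area decreasing maps between unit spheres to constant maps. The curvature assumptions were relaxed in \cite{ll,ss1}. Savas-Halilaj and Smoczyk \cite{ss2} obtained the same conclusion for strictly length decreasing maps from a compact manifold $M$ into a complete manifold $N$, assuming that
\begin{equation}\label{ric}
\Ric_M\ge(m-1)\sigma\ge(m-1)\sec_N
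\end{equation}
for some $\sigma>0$, that $\sec_M>-\sigma$, and that $\sec_N$ is bounded from below.

Later, Lubbe \cite{lubbe} treated contractions defined on $\R^m$. Tsai, Tsui and Wang \cite{ttw} and Lee, Tam and Wan \cite{ltw} treated compact targets under comparisons of Ricci curvatures, still with lower bounds on $\sec_M$. For two-dimensional targets, Assimos, Savas-Halilaj and Smoczyk \cite{ass} replaced $\sec_M$ by the bi-Ricci curvature. For the harmonic map heat flow, in contrast, only the Ricci curvature of the domain matters; see Lee and Wan \cite{lw}. It is therefore natural to ask whether \eqref{ric} alone suffices for the mean curvature flow. Our first theorem gives the positive part of the answer.

\begin{thmA}
For every $m\ge2$ there exist constants $\eps_m,C_m>0$ with the following property. Let $M$ be compact of dimension $m$ and $N$ complete, and let \eqref{ric} hold for some $\sigma>0$. Let $f:M\to N$ be a smooth map with Lipschitz constant $L<1$. Assume one of the following conditions:
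\begin{enumerate}[\rm(a)]
\item $L^2\sec_M>-\sigma$;
\item $m\le3$;
\item $\sec_N\ge-\mu$ and $\mu L^2\le\eps_m\sigma$ for some $\mu\ge\sigma$.
\end{enumerate}
Then the mean curvature flow of the graph of $f$ exists and is graphical for all time, and $f_t$ converges exponentially, with all derivatives, to a constant map. Moreover, $\Lip f_t\le L$ in case {\rm(a)}, the maps $f_t$ are strictly area decreasing in case {\rm(b)}, and $\Lip f_t\le C_mLe^{-\sigma t/32}<1$ in case {\rm(c)}.
\end{thmA}

Case (a) contains the theorem of \cite{ss2} and needs no lower bound on $\sec_N$. Case (b) was known for two-dimensional targets of bounded geometry \cite{ass}. The main point is case (c): its threshold does not depend on the sectional curvature, the volume or the injectivity radius of $M$, nor on $n$.

Our second theorem shows that the unrestricted statement is false, even for flat targets.

\begin{thmB}
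Let $\Lambda>0$ and $L\in(0,1)$ be chosen in one of the following ways:
\begin{enumerate}[\rm(a)]
\item $\Lambda>1$ is arbitrary and $L$ is sufficiently close to $1$;
\item $L$ is arbitrary and $\Lambda=CL^{-2}\log(2/L)$, where $C$ is a suitable absolute constant.
\end{enumerate}
Then for all sufficiently large $m$ there exist $\sigma>0$, a compact $m$-manifold $M$ with
$$\Ric_M\ge(m-1)\sigma\quad\text{and}\quad\sec_M>-\Lambda\sigma,$$
and a smooth map $f$ from $M$ into a euclidean space with $\Lip f<L$, such that the mean curvature flow of the graph of $f$ becomes singular in finite time.
\end{thmB}

Thus, among bounds independent of the dimension, condition (a) of Theorem A has the optimal constant as $L\to1$, and is optimal up to a factor $C\log(2/L)$ for every $L$. Furthermore, $\eps_m$ must tend to zero as $m\to\infty$. We do not determine the best $\eps_m$ or the first dimension $m\ge4$ in which \eqref{ric} alone fails, and we do not know whether $\mu$ can be removed from (c).

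Cases (a) and (b) of Theorem A follow from the maximum principle and the evolution equation of \cite{tw}. A volume argument replaces the mean curvature estimate of \cite{ss2}. In case (c) the curvature term of that equation has no sign. There we show that the deviation of the flow from the harmonic map heat flow is controlled by the derivative of the tensor $df\,(df)^T$, and we estimate this derivative on all scales by means of the Riesz transform. Integrated Bochner formulas are used for perturbations of the Laplacian in \cite{bv}, and the summation over scales is modelled on gradient potential estimates such as \cite{dm}. The examples of Theorem B are equivariant, and a sphere collapses in them as in the Lagrangian examples of Neves \cite{neves}. We detect the collapse through the arrival time of a planar gradient flow.

\section{Graphs}

\subsection{Basic facts}
All manifolds are connected and without boundary. The graph $\Gamma(f)\subset M\times N$ has induced metric $g=g_M+f^*g_N$, second fundamental form $A$ and mean curvature vector $H$. We set $\mathrm s=g_M-f^*g_N$. The connections induced by $g_M$ and $g_N$ are denoted by $D$. Unless marked with $g$, norms, Laplacians, balls and integrals on $M$ refer to $g_M$. In a $g_M$-orthonormal basis $\{\alpha_i\}$ we write
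$$f_i=df(\alpha_i),\qquad f_{ij}=(Ddf)(\alpha_i,\alpha_j),\qquad\Delta f=\sum f_{ii}.$$

\subsection{Singular decomposition}
Let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the singular values of $df$ at a point, and let $\lambda_a=0$ for $a>m$. Choose orthonormal bases $\{\alpha_i\}$, $\{\beta_a\}$ with $f_i=\lambda_i\beta_i$. Put
$$\nu_i=\frac1{1+\lambda_i^2},\qquad S_i=2\nu_i-1,\qquad C_i=2\lambda_i\nu_i.$$
Then $C_i^2=1-S_i^2=4\nu_i(1-\nu_i)$. The vectors $e_i=\sqrt{\nu_i}\,(\alpha_i\oplus\lambda_i\beta_i)$ and $\xi_a=\sqrt{\nu_a}\,(-\lambda_a\alpha_a\oplus\beta_a)$ form orthonormal bases of the tangent and normal space of the graph, and $\mathrm s(e_i,e_j)=S_i\delta_{ij}$. Hence $f$ is strictly area decreasing if and only if $S_1+S_2>0$. We write $A^a_{ij}=\langle A(e_i,e_j),\xi_a\rangle$, with $A^a=0$ for $a>n$.

\subsection{Domains of non-negative Ricci curvature}
Let $M$ be compact with $\Ric_M\ge0$. Denote by $V(x,r)$ the volume of $B_r(x)$, by $K_s$ the heat kernel and by $P_s$ the heat semigroup. For a given centre $x$ put
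$$\av{Y}{q,r}=\Big(V(x,r)^{-1}\int_{B_r(x)}|Y|^q\Big)^{1/q}.$$
We use the Bishop--Gromov inequality freely, together with the following facts. Here $c,C>0$ depend only on $m$.

\begin{enumerate}[(F1)]
\item (Li and Yau \cite{ly}) We have $K_s(x,y)\ge c/V(x,\sqrt s)$ for $d(x,y)\le\sqrt s$. With the gradient taken in either variable,
$$K_s(x,y)+\sqrt s\,|\nabla K_s(x,y)|\le CV(x,\sqrt s)^{-1}e^{-c\,d(x,y)^2/s}.$$
\item (Li and Tam \cite{lt}) If $v\ge0$ and $\Delta v\ge-Cr^{-2}v$ weakly in $B_r$, then $\sup_{B_{r/2}}v\le C'\av{v}{1,r}$ with $C'=C'(m,C)$.
\item (Bakry \cite{bakry}) The Riesz transform $\mathcal R=\nabla(-\Delta)^{-1/2}$ is bounded on $L^q$, $1<q<\infty$, by a constant depending only on $q$. A solution of $\Delta v=\dv X$ has $\nabla v=\mathcal R\mathcal R^*X$, so $\|\nabla v\|_q\le C(q)\|X\|_q$. By the Khintchine--Kahane inequality, this extends to $v$ with values in a euclidean space, with a constant independent of its dimension.
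\end{enumerate}

\section{Evolution equations}

Up to tangential motion, the graphs $\Gamma(f_t)$ move by mean curvature if and only if
\begin{equation}\label{flow}
\partial_tf=w,\qquad\text{where}\quad w:=\sum g^{ij}f_{ij}.
\end{equation}
Indeed, $H=(0\oplus w)^\perp$. Let $[0,T)$ be the maximal interval of existence of \eqref{flow}. The next lemma refers to the normal parametrization of the flow. In it, $K_{ik}$ and $K^N_{ik}$ are the sectional curvatures of $\alpha_i\wedge\alpha_k$ and $\beta_i\wedge\beta_k$.

\begin{lemma}[{\cite{tw}; see also \cite[Lemma 3.1]{ltw}}]\label{evol}
The basis $\{e_i\}$ at a point of space-time extends to a local orthonormal frame for which $s_i=\mathrm s(e_i,e_i)$ satisfies, at that point, $e_l(s_i)=-2C_iA^i_{il}$ and
$$(\partial_t-\Delta_g)s_i=2\sum_{a,l}(S_i+S_a)(A^a_{il})^2+C_i^2\sum_{k\ne i}\big(\nu_kK_{ik}-(1-\nu_k)K^N_{ik}\big).$$
\end{lemma}

For case (c) of Theorem A we need equations that involve only the Ricci curvature of $M$. We work under the hypothesis
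\begin{equation}\label{H}
\Ric_M\ge m-1,\quad|\sec_N|\le\mu,\quad\mu\ge1,\quad|df|\le\ell,\quad\mu\ell^2\le\eps .
\end{equation}
Whenever \eqref{H} is in force, $\eps$ is sufficiently small in terms of $m$, and $c,C$ denote positive constants depending only on $m$. Set
$$u=|df|^2,\qquad h=\sum f_i\otimes f_i,\qquad Q=|Ddf|^2+\sum(\Ric_M)_{ij}\langle f_i,f_j\rangle,$$
and note that $Q\ge u$.

\begin{lemma}\label{bochner}
Under \eqref{H} we have
\begin{gather}
|\Delta f-w|\le\eps\sqrt Q,\qquad|\Delta f-w|\le C\ell|Dh|,\label{E}\\
\Delta u\ge Q-4|w|^2+2\dv\langle\Delta f,df\rangle.\label{u}
\end{gather}
The $1$-form $Z_j=D_jh-\Delta f\otimes f_j-f_j\otimes\Delta f$ satisfies
\begin{equation}\label{Z}
|Z|+\Big|\sum D_jZ_j\Big|\le CQ.
\end{equation}
Along the flow \eqref{flow},
\begin{equation}\label{w}
\Big|D_tw-\sum D_i(g^{ij}D_jw)\Big|\le C\ell\sqrt Q\,|Dw|+C|w|.
\end{equation}
\end{lemma}

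\begin{proof}
In the singular bases, $\Delta f-w=\sum\nu_i\lambda_i^2f_{ii}$, which gives the first inequality in \eqref{E}. Regard $h$ as an endomorphism of $f^*TN$. For $\lambda_i\ne0$,
$$(D_ih)f_i=\lambda_i^2f_{ii}+\sum_j\langle f_i,f_{ij}\rangle f_j,\qquad\langle(D_jh)\beta_i,\beta_i\rangle=2\langle f_i,f_{ij}\rangle.$$
Hence $\lambda_i^2|f_{ii}|\le\frac32\ell|Dh|$, and the second inequality follows.

The Weitzenb\"ock formula reads
$$\sum_iD_iD_if_j=D_j\Delta f+\sum_k(\Ric_M)_{jk}f_k+\sum_iR_N(f_i,f_j)f_i.$$
It implies
$$\Delta u\ge2Q+2\dv\langle\Delta f,df\rangle-2|\Delta f|^2-2\mu u^2.$$
Since $\mu u^2\le\eps Q$ and $|\Delta f|^2\le2|w|^2+2\eps^2Q$, we get \eqref{u}. By the same formula, $\sum D_jZ_j$ equals
$$2\sum f_{ij}\otimes f_{ij}+2\sum(\Ric_M)_{jk}f_j\otimes f_k-2\,\Delta f\otimes\Delta f$$
up to a term of norm at most $C\mu u^2$. As $\Ric_M\ge0$, each of these terms has norm at most $CQ$. Also $|Z|\le C\sqrt{uQ}\le CQ$, which proves \eqref{Z}.

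Finally, differentiating $w$ in time gives
$$D_tw=\sum g^{ij}\big(D_iD_jw+R_N(w,f_i)f_j\big)+\sum(\partial_tg^{ij})f_{ij}.$$
Now \eqref{w} follows from $|\partial_tg^{ij}|\le C\ell|Dw|$ and $|Dg^{ij}|\le C\ell\sqrt Q$.
\end{proof}

\section{Proof of Theorem A}

The following lemma reduces the theorem to a gradient estimate. It makes no assumption on the curvature of $N$.

\begin{lemma}\label{cont}
Let $M$ be compact and $N$ complete. Suppose that $S_1+S_2\ge c$ and $|df_t|\le Ce^{-ct}$ on $M\times[0,T)$ for some $c,C>0$. Then $T=\infty$, and $f_t$ converges exponentially, with all derivatives, to a constant map.
\end{lemma}

\begin{proof}
In this proof constants may depend on the solution. Every graph has volume at least $\Vol M$, and $|w|\le C|H|$. Therefore
$$\int_t^T\!\!\int_M|w|^2\le C\big(\Vol\Gamma(f_t)-\Vol M\big)\le Ce^{-2ct}.$$
The Cauchy--Schwarz inequality on time intervals of length one gives $\int_t^T\int_M|w|\le Ce^{-ct}$. So for some $x\in M$ the curve $s\mapsto f_s(x)$, $t\le s<T$, has length at most $Ce^{-ct}$. Since $f_s(M)$ has diameter at most $Ce^{-cs}$, the set $\bigcup_{t\le s<T}f_s(M)$ has diameter at most $Ce^{-ct}$.

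In particular, all images lie in a compact set, and after changing $N$ outside a neighbourhood of this set we may assume that $N$ is compact. For compact $M$ and $N$, a graphical solution with $S_1+S_2\ge c$ extends past every finite time; see \cite{wang,tw} and, for this formulation, \cite[Theorem 2.1]{ltw}. Thus $T=\infty$, and $f_t$ converges uniformly and exponentially to a constant map. Since $|df_t|\to0$, the Gaussian density ratios below a fixed scale are eventually close to one. White's regularity theorem \cite{white} then bounds all derivatives uniformly in time, and interpolation completes the proof.
\end{proof}

\subsection{Cases (a) and (b)}
Assume (a). By compactness there is $\Lambda\ge1$ with $\sec_M\ge-\Lambda\sigma$ and $\Lambda L^2<1$. Let $\lambda(t)=\Lip f_t$, and suppose that $\lambda\le1$. At a minimum point of $S_1$, the terms of Lemma \ref{evol} containing $A$ are non-negative. Since $\nu_1\le\nu_k\le1$,
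\begin{align*}
\sum_{k\ge2}\big(\nu_kK_{1k}-(1-\nu_k)\sigma\big)
&\ge\sum_{k\ge2}\nu_k(K_{1k}+\Lambda\sigma)-(m-1)\Lambda\sigma\\
&\ge(m-1)\sigma\,\frac{1-\Lambda\lambda^2}{1+\lambda^2}.
\end{align*}
As $dS_1=-C_1^2\,d\log\lambda_1$, the maximum principle gives
$$\lambda'\le-(m-1)\sigma\,\frac{1-\Lambda\lambda^2}{1+\lambda^2}\,\lambda$$
for almost every $t$. Hence $\lambda(t)\le Le^{-ct}$ for some $c>0$, and Lemma \ref{cont} applies.

Assume (b). If $m=2$, then (a) holds, so let $m=3$. Let $P(t)=\min(S_1+S_2)$, and consider a minimum point at a time when $P>0$. There $|S_1|\le S_2$, so $C_1\ge C_2$, and $C_1A^1_{1l}+C_2A^2_{2l}=0$. In the equation for $s_1+s_2$, the only term containing $A$ that can be negative is $4S_1\sum_l(A^1_{1l})^2$. If $S_1<0$, then $C_1>0$ and $|A^1_{1l}|\le|A^2_{2l}|$, so this term is compensated by $4S_2\sum_l(A^2_{2l})^2$, as in \cite{tw}.

The curvature of $M$ contributes $\sum_{i<j}c_{ij}K_{ij}$, where
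$$c_{12}=C_1^2\nu_2+C_2^2\nu_1,\qquad c_{13}=C_1^2\nu_3,\qquad c_{23}=C_2^2\nu_3.$$
These numbers satisfy the triangle inequalities. Indeed, $c_{12}\le c_{13}+c_{23}$ and $c_{23}\le c_{13}$ are clear, and $\nu_1+\nu_3>1$ gives
$$c_{13}-c_{12}-c_{23}=C_1^2(\nu_3-\nu_2)-C_2^2(\nu_1+\nu_3)\le4(1-\nu_2)(\nu_1-\nu_2)\le0.$$
Consequently, with $\{i,j,k\}=\{1,2,3\}$ and $c_{ji}=c_{ij}$,
$$\sum_{i<j}c_{ij}K_{ij}=\frac12\sum_i(c_{ij}+c_{ik}-c_{jk})(\Ric_M)_{ii}\ge\sigma\sum_{i<j}c_{ij}.$$
Using also $\sec_N\le\sigma$ and $1+S_i\ge P$, we obtain
$$P'\ge\sigma\big(C_1^2(S_2+S_3)+C_2^2(S_1+S_3)\big)\ge\sigma P^2(2-P).$$
Thus $P$ is non-decreasing and tends to $2$ exponentially. Since $\lambda_1^2\le(2-P)/P$, Lemma \ref{cont} applies again.

\subsection{Integral estimates}
We turn to case (c). Multiplying \eqref{u} by the square of a Lipschitz function $\varphi$, and using $|\nabla u|+|\langle\Delta f,df\rangle|\le C\sqrt{uQ}$, we get
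\begin{equation}\label{cacc}
\int\varphi^2Q\le8\int\varphi^2|w|^2+C\int|\nabla\varphi|^2u.
\end{equation}

\begin{lemma}\label{integral}
Let $f$ solve \eqref{flow} and satisfy \eqref{H} on $[0,t]$. Put $R=\min\{\sqrt t,1\}$, and let $\ell$ now be the maximum of $|df|$ on $M\times[t-R^2,t]$. Then at time $t$, for every centre and all $r\le R$,
$$\av{u}{1,R}\le Ce^{-t/16}\max u(\cdot,0),\qquad\av{w}{2,r}\le C\ell\,(rR)^{-1/2}.$$
\end{lemma}

\begin{proof}
For a time-independent Lipschitz function $\eta$, \eqref{E} and \eqref{cacc} give
\begin{align*}
\frac d{dt}\int\eta^2u&=-2\int\eta^2\langle w,\Delta f\rangle-4\int\eta\langle w,df(\nabla\eta)\rangle\\
&\le-\int\eta^2|w|^2+2\eps^2\int\eta^2Q+8\int|\nabla\eta|^2u\\
&\le-\frac1{16}\int\eta^2u+C\int|\nabla\eta|^2u.
\end{align*}
For $t\ge1$ take $\eta=1$. Since $M$ has diameter at most $\pi$, we have $V(x,1)\ge c\Vol M$, and the first estimate follows. For $t\le1$ it follows by taking for $\eta$ the multiple of $e^{-d(x,\cdot)/R}$ with $\int\eta^2=1$, since $|\nabla\eta|\le\eta/R$ and $\eta^2\ge c/V(x,R)$ on $B_R(x)$.

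For the second estimate use the latter weight $\eta$, for any $t$, and work on $[t-R^2,t]$. We may assume $\ell>0$. Put $\varphi=\eta|w|^m$ and
$$J=\int\varphi^2,\qquad I=\int\eta^2|w|^{2m-2}|Dw|^2+R^{-2}J,\qquad G=\int\varphi^2|w|^2.$$
Test \eqref{w} with $\eta^2|w|^{2m-2}w$. Since $(g^{ij})\ge\frac12(\delta^{ij})$, Young's inequality gives
\begin{equation}\label{J}
J'\le-cI+CR^{-2}J+C\ell^2\int\varphi^2Q.
\end{equation}
By \eqref{cacc} we have $\int\varphi^2Q\le8G+C\ell^2I$. On the other hand, \eqref{E} and an integration by parts yield
$$G\le-\int\langle D(\varphi^2w),df\rangle+\eps\int\varphi^2|w|\sqrt Q\le C\ell\sqrt{GI}+\eps\Big(G\int\varphi^2Q\Big)^{1/2}.$$
For small $\eps$ these two inequalities imply $G+\int\varphi^2Q\le C\ell^2I$. Hence the last term of \eqref{J} can be absorbed. As $G\ge J^{1+1/m}$ by H\"older's inequality,
$$J'\le-c\,\ell^{-2}J^{1+1/m}+CR^{-2}J.$$
On an interval of length $R^2$ this forces $J(t)^{1/m}\le C\ell^2R^{-2}$, whatever the initial value. Thus $\av{w}{2m,R}\le C\ell/R$. Finally,
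$$\av{w}{2,r}\le\av{w}{2m,r}\le(R/r)^{1/2}\av{w}{2m,R}.\qedhere$$
\end{proof}

\subsection{A gradient estimate at fixed time}
To treat $h$ as a vector valued function we need a good frame.

\begin{lemma}\label{frame}
Let $M$ be simply connected and assume \eqref{H}. Then $f^*TN$ has a global orthonormal frame whose connection form $\omega$ has operator norm at most $C\eps$.
\end{lemma}

\begin{proof}
Fix $x_0\in M$ and let $U$ be the open ball of radius $\mu^{-1/2}$ in $T_{f(x_0)}N$. On $U$ the exponential map is a local diffeomorphism. Let $\widehat M$ be the component of
$$\{(x,v)\in M\times U:\exp v=f(x)\}$$
containing $(x_0,0)$. The projection $\widehat M\to M$ is a local diffeomorphism, and we pull back $g_M$ by it. By the Gauss lemma, $|v|$ is $\ell$-Lipschitz on $\widehat M$. Hence closed balls about $(x_0,0)$ of radius less than $(\mu\ell^2)^{-1/2}$ are compact. This number exceeds $\pi$, so Myers' argument shows that $\widehat M$ equals the ball of radius $\pi$. Thus $\widehat M$ is a compact covering of $M$, and $\widehat M=M$. In other words, $f=\exp\circ\,v$ with $|v|\le\pi\ell$.

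On $(U,\exp^*g_N)$ take an orthonormal frame that is parallel along the rays $\gamma(s)=sv$. Its connection form in a direction $\xi$ at $v$ is $\int_0^1R_N(\dot\gamma,J)\,ds$, where $J$ is the Jacobi field with $J(0)=0$ and $J(1)=\xi$. By Rauch's theorem $|J|\le|\xi|$. Pulling the frame back to $M$, we get $|\omega|\le C\mu\ell^2$.
\end{proof}

From now on let $q=2m/(2m-1)$.

\begin{lemma}\label{decay}
Let $\Ric_M\ge0$, and let $h,\beta,X$ be smooth, with values in a euclidean space, such that $\Delta h=\beta+\dv X$. Then for every centre $x$, all $r>0$ and $0<\theta\le1/2$,
$$\av{dh}{q,\theta r}\le C\av{dh}{q,r}+C\theta^{-m}\big(\av{X}{q,r}+r\av{\beta}{1,r}\big).$$
\end{lemma}

\begin{proof}
Let $B=B_r(x)$ and let $h_1$ solve $\Delta h_1=\dv(1_BX)$ on $M$. By (F3), $\av{dh_1}{q,r}\le C\av{X}{q,r}$. Next let $h_2=-\int_0^{r^2}P_s(1_B\beta)\,ds$. For $y\in B$ and $s\le r^2$, (F1) gives
$$\|\nabla K_s(\cdot,y)\|_q\le Cs^{-1/2}V(y,\sqrt s)^{-1/(2m)}\le Cs^{-3/4}r^{1/2}V(x,r)^{-1/(2m)}.$$
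Integrating in $s$ and $y$, we find $\av{dh_2}{q,r}\le Cr\av{\beta}{1,r}$.

In $B$, the function $h_0=h-h_1-h_2$ solves $\Delta h_0=P_{r^2}(1_B\beta)$. By (F1), the gradient of the right-hand side is at most $Cr^{-1}\av{\beta}{1,r}$ there. The Bochner and Kato inequalities show that $v=|dh_0|+r\av{\beta}{1,r}$ satisfies $\Delta v\ge-Cr^{-2}v$ in $B$. By (F2),
$$\sup_{B_{r/2}}|dh_0|\le C\big(\av{dh}{q,r}+\av{X}{q,r}+r\av{\beta}{1,r}\big).$$
It remains to note that $\av{dh_i}{q,\theta r}\le\theta^{-m}\av{dh_i}{q,r}$ for $i=1,2$.
\end{proof}

For $\rho>0$ and a function $Y\ge0$, let $Y^*$ be the supremum of $\av{Y}{1,\rho}$ over all centres. The next lemma is the key step.

\begin{lemma}\label{key}
Let $M$ be simply connected, assume \eqref{H}, and let $\rho,\delta\in(0,1]$. Suppose that $\av{w}{2,r}\le\delta\ell\,(r\rho)^{-1/2}$ for every centre and all $r\le2\rho$. Then
$$\max u\le Cu^*+C(\delta+\eps)\ell^2.$$
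\end{lemma}

\begin{proof}
Use the frame of Lemma \ref{frame}, so that $Dh=dh+\omega\cdot h$. Put
$$Y=\ell|w|+\eps\big(|dh|+\ell^2\big).$$
By the second inequality in \eqref{E} we have $\ell|\Delta f|\le CY$. Taking $\beta=\dv Z$ and $X=dh-Z$ componentwise, we infer from \eqref{Z} that
\begin{equation}\label{heq}
\Delta h=\beta+\dv X,\qquad|\beta|\le CQ,\qquad|X|\le CY.
\end{equation}
For $r\le\rho$, \eqref{cacc} with a cut-off function gives $\av{Q}{1,r}\le C\ell^2r^{-2}$, and therefore $\av{dh}{2,r}\le C\ell^2/r$. Fix a centre $x$ and consider the finite quantities
$$\Phi=\int_0^\rho\av{dh}{q,r}\,dr,\qquad\Psi=\int_0^\rho r\av{Q}{1,r}\,dr.$$
The assumption on $w$ implies
\begin{equation}\label{Y}
\int_0^\rho\av{Y}{q,r}\,dr+\rho Y^*\le C(\delta+\eps)\ell^2+\eps\Phi.
\end{equation}

\textbf{Step 1.} Apply Lemma \ref{decay} to \eqref{heq}, integrate over $r\in(0,\rho)$ and multiply by $\theta$. This bounds the part of $\Phi$ over $(0,\theta\rho)$. The remaining part is at most $C\ell^2\log(1/\theta)$. Hence, by \eqref{Y},
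$$\Phi\le C\theta\Phi+C\ell^2\log(1/\theta)+C\theta^{1-m}\big(\ell^2+\eps\Phi+\Psi\big).$$
Choosing first $\theta$ and then $\eps$ small, we obtain
\begin{equation}\label{Phi}
\Phi\le C\ell^2+C\Psi.
\end{equation}

\textbf{Step 2.} Let $v\ge0$ be any function. A covering argument shows that $\av{v}{1,r}\le Cv^*$ for $r\ge\rho$. Splitting $M$ into dyadic annuli, we get from (F1) that
$$P_{r^2}v(x)+r\int|\nabla K_{r^2}(x,\cdot)|\,v\le C\sum_{j\ge0}2^{-j}\av{v}{1,2^jr}.$$
Consequently $P_{\rho^2}v(x)\le Cv^*$, and
\begin{align*}
\int_0^{\rho^2}P_sv(x)\,ds&\le C\int_0^\rho r\av{v}{1,r}\,dr+C\rho^2v^*,\\
\int_0^{\rho^2}\!\!\int|\nabla K_s(x,\cdot)|\,v\,ds&\le C\int_0^\rho\av{v}{1,r}\,dr+C\rho v^*.
\end{align*}
Now insert \eqref{u} into $u=P_{\rho^2}u-\int_0^{\rho^2}P_s\Delta u\,ds$ and integrate the divergence by parts. The lower bound in (F1) gives $\int_0^{\rho^2}P_sQ(x)\,ds\ge c\Psi$. Applying the three upper bounds to $u$, $|w|^2$ and $Y$, respectively, and using \eqref{Y}, we arrive at
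$$u(x)+c\Psi\le Cu^*+C(\delta+\eps)\ell^2+C\eps\Phi.$$
By \eqref{Phi}, the last term is at most $C\eps\ell^2+C\eps\Psi$. For small $\eps$ the term $C\eps\Psi$ is absorbed on the left.
\end{proof}

\subsection{Case (c)}
Scale both metrics so that $\sigma=1$. The universal cover of $M$ is compact and the flow lifts to it, so in estimating $u$ we may assume that $M$ is simply connected. Put $U(t)=\max u(\cdot,t)$, and consider a time $t>0$ such that $\mu U\le\eps$ on $[0,t]$.

Let $R$ and $\ell$ be as in Lemma \ref{integral}, and let $\rho=\vartheta R$ with $\vartheta\le1/2$. By that lemma, $u^*\le C\vartheta^{-m}e^{-t/16}U(0)$, and the hypothesis of Lemma \ref{key} holds with $\delta=C\sqrt\vartheta$. Fix $\vartheta$ and $\eps$, depending only on $m$, so that $\delta\le1$ and the coefficient of $\ell^2$ in Lemma \ref{key} is at most $1/4$. Then, for some $C_0=C_0(m)\ge1$,
$$U(t)\le C_0e^{-t/16}U(0)+\frac14\max_{[t-R^2,t]}U.$$
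Since $R\le1$ and $e^{1/16}<2$, the maximum $\mathcal U$ of $e^{s/16}U(s)$ over $[0,t]$ satisfies $\mathcal U\le C_0U(0)+\mathcal U/2$. Thus
$$U(t)\le2C_0\,mL^2e^{-t/16}.$$
Choose $\eps_m=\eps/(4mC_0)$. Then $\mu U(t)\le\eps/2$, and by continuity the estimate holds on all of $[0,T)$. Lemma \ref{cont} completes the proof of Theorem A.\qed

\section{Proof of Theorem B}

\subsection{Equivariant graphs}
Let $a,b$ be smooth $2\pi$-periodic functions such that $a$ is odd, $b$ is even and positive, $a>0$ on $(0,\pi)$, $a'(0)=-a'(\pi)=1$ and $|a'|\le1$. Fix an integer $p\ge1$. For $k\ge2$ and $\delta>0$, let $M_k$ be $\Sp^{k+1}\times\Sp^{pk}$ with the metric
$$dr^2+a(r)^2g_{\Sp^k}+\delta^2b(r)^2g_{\Sp^{pk}},\qquad0\le r\le\pi.$$
Its curvature operator is diagonal in adapted frames, with eigenvalues
\begin{equation}\label{curv}
-\frac{a''}a,\quad-\frac{b''}b,\quad\frac{1-a'^2}{a^2},\quad-\frac{a'b'}{ab},\quad\frac{\delta^{-2}-b'^2}{b^2}.
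\end{equation}
By taking $\delta$ small we make the last eigenvalue, and the Ricci curvature along $\Sp^{pk}$, as large as we wish.

A smooth odd $2\pi$-periodic function $\psi_0$ defines a smooth map
$$f:M_k\to\R^{k+1},\qquad f(r,y,z)=\psi_0(r)\,y,$$
with singular values $|\psi_0'|$, $|\psi_0|/a$ and $0$. The mean curvature flow of $\Gamma(f)$ is equivariant under $O(k+1)\times O(pk+1)$. As long as it is smooth, it is therefore given by a closed immersed curve $\gamma_t$ in the flat cylinder $\{(r,\psi)\}=(\R/2\pi\mathbb Z)\times\R$, starting from the graph of $\psi_0$.

The poles of $\Sp^{k+1}$ stay at $O=(0,0)$ and $O'=(\pi,0)$. No other point of the curve can be mapped to $O$ or $O'$, since the immersion would then collapse a sphere $\Sp^k$. The volume of the orbits is proportional to $e^{kW}$, where
$$W=\tfrac12\log(a^2+\psi^2)+p\log b.$$
By the usual reduction to the orbit space \cite{hl}, and after multiplying time by $k$, the curve satisfies
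\begin{equation}\label{curve}
\partial_t\gamma=k^{-1}\gamma_{ss}-(\nabla W)^\perp
\end{equation}
away from $O$ and $O'$. Here $s$ is arc length.

We compare \eqref{curve} with the flow of $-\nabla W$, which depends neither on $k$ nor on $\delta$. Let $(\rho,\vartheta)$ be polar coordinates at $O$, and write $\mathcal O_j$ for $\rho^j$ times a function of $(\rho,\vartheta)$ that is smooth up to $\rho=0$. Then $W=\mathrm{const}+\log\rho+\mathcal O_2$. Along trajectories we thus have $d\vartheta/d\rho=\mathcal O_1$ and $dt/d\rho=-\rho+\mathcal O_3$. Hence every trajectory near $O$ reaches $O$ after a finite time $\tau$, with a limiting angle $\Theta$, and
\begin{equation}\label{tau}
\tau=\tfrac12\rho^2+\mathcal O_4,\qquad\Theta=\vartheta+\mathcal O_2.
\end{equation}
Let $\Omega$ be the open set of points whose trajectory ends at $O$. By \eqref{tau}, $(\tau,\Theta)$ are coordinates near $O$. Transporting them with the flow, we see that they are coordinates on all of $\Omega$, in which the flow reads $\dot\tau=-1$, $\dot\Theta=0$.

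\begin{lemma}\label{sing}
Suppose that at some point $(r_*,\psi_*)\in\Omega$ with $0<r_*<\pi$ we have
$$0<\psi_*<La(r_*)\quad\text{and}\quad|\tau_r|<L\tau_\psi.$$
Then there is a function $\psi_0$ with $\Lip f<L$ such that, for all large $k$ and all $\delta$, the flow of $\Gamma(f)$ becomes singular in finite time.
\end{lemma}

\begin{proof}
Let $t_1=\tau(r_*,\psi_*)$. Near $(r_*,\psi_*)$, the level curve $\{\tau=t_1\}$ is a graph with slope in $(-L,L)$. The function $\psi_*a/a(r_*)$ also has slope in $(-L,L)$ and passes through this point. Modify it near $r_*$ by linear interpolation and smoothing. We obtain $\psi_0$, with $|\psi_0'|<L$ and $|\psi_0|<La$ on $(0,\pi)$, such that three nearby consecutive points $X_1,X_2,X_3$ of the level curve lie alternately above, below and above the graph of $\psi_0$. Their angles $\Theta_1,\Theta_2,\Theta_3$ are strictly monotone and close to each other.

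Suppose that \eqref{curve} has a smooth solution on $[0,t_1]$. Fix $i$ and a small $\eps>0$, and put
$$\theta=\Theta-\Theta_i,\qquad F=\frac{(\tau-t_1+t)^2}{\tau},\qquad\zeta=\theta^2+F-\eps^2\Big(1-\frac t{2t_1}\Big).$$
For $t<t_1$ the set $\{\zeta\le0\}$ is a compact subset of $\Omega$. At $t=0$ it is a small neighbourhood of $X_i$, disjoint from $\gamma_0$.

We claim that, for large $k$, the curve $\gamma_t$ avoids $\{\zeta\le0\}$ for all $t<t_1$. Otherwise consider a first point of contact, and let $v$ be the unit tangent of the curve there. Then $\zeta=0$ and $d\zeta(v)=0$. Put $G=F/\tau$. Since $\partial_t\zeta-\langle\nabla W,\nabla\zeta\rangle=G+\eps^2/(2t_1)$, equation \eqref{curve} gives
\begin{equation}\label{touch}
G+\frac{\eps^2}{2t_1}\le k^{-1}\,\nabla^2\zeta(v,v).
\end{equation}
So it suffices to prove $\nabla^2\zeta(v,v)\le C(1+G)$ with $C$ independent of $k$.

By \eqref{tau} and the identity $\nabla^2\vartheta(v,v)=-2\,d\rho(v)\,d\vartheta(v)/\rho$, we have on $\{\zeta\le0\}$, uniformly in $t$,
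\begin{gather*}
|\nabla\tau|\le C\sqrt\tau,\qquad|\nabla^2\tau|\le C,\qquad|\nabla\theta|\le C/\sqrt\tau,\\
|\nabla^2\theta(v,v)|\le C+C|d\theta(v)|/\sqrt\tau.
\end{gather*}
With $\kappa=(t_1-t)/\tau$ we have $G=(1-\kappa)^2$, $F_\tau=1-\kappa^2$ and $\tau F_{\tau\tau}=2\kappa^2$. Hence
$$|F_\tau|+|\nabla^2F|\le C(1+G).$$
Moreover $\tau|F_\tau|\le C$, because $\tau\kappa^2=F+2(t_1-t)-\tau$. It remains to show that
$$d\theta(v)^2+|d\theta(v)|/\sqrt\tau\le C(1+G).$$
If $F\ge\eps^2/4$, the left-hand side is at most $C/\tau\le CG$. Otherwise $\theta^2\ge\eps^2/4$. Then $d\zeta(v)=0$ gives $|d\theta(v)|\le C|F_\tau|\sqrt\tau$, and the left-hand side is at most $C|F_\tau|$. This contradicts \eqref{touch} for large $k$ and proves the claim.

By continuity, $\gamma_{t_1}$ avoids the connected set $\Omega_i=\{\theta^2+\tau<\eps^2/2\}$. Near $O$, this set contains an open sector around the direction $\Theta_i$. Define the parity of a point outside $\gamma_t$ as the intersection number modulo two of $\gamma_t$ with the upward ray from that point. The moving point $\theta=0$, $\tau=t_1-t+\eps^2/4$ stays in $\{\zeta<0\}$ and ends in $\Omega_i$. Hence $\Omega_i$ has the same parity with respect to $\gamma_{t_1}$ as $X_i$ has with respect to $\gamma_0$. Thus the parities of $\Omega_1,\Omega_2,\Omega_3$ alternate.

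Near $O$, however, $\gamma_{t_1}$ is a single smooth arc. Its tangent line would have to separate the direction $\Theta_2$ from both $\Theta_1$ and $\Theta_3$. This is impossible, since $\Theta_2$ lies between them and $|\Theta_3-\Theta_1|<\pi$.
\end{proof}

To reach every large dimension, we take $M=M_k\times\Sp^j$, where $2\le j\le p+2$ and $\Sp^j$ is a small round sphere, and we let $f$ be independent of the last factor. The flow is then a product, and $m-1=(p+1)k+j$.

\subsection{Case (a)}
Given $\Lambda>1$, choose $B\in(\frac12,1)$ and $p$ such that
$$\frac{(p+1)B}{p(1-B)}<\Lambda,$$
and put $a=\sin r$ and $b=1+p/B-\cos r$. The second and fourth eigenvalues in \eqref{curv} equal $-\cos r/b\ge-B/p$. Hence $\sec_M\ge-B/p$ and $\Ric_M\ge k(1-B)$. With $\sigma=k(1-B)/(m-1)$ we have $B/p<\Lambda\sigma$ for large $k$, as required.

Near $O$,
$$W=\mathrm{const}+\log\rho+W_2+\mathcal O_4,\qquad W_2=\frac B2r^2-\frac{r^4}{6\rho^2}.$$
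Comparing terms of order two in $\langle\nabla\tau,\nabla W\rangle=1$, we see that the quartic part of $\tau$ is $-\rho^2W_2/2$. That is,
$$\tau=\frac{\rho^2}2+\frac{r^4}{12}-\frac B4r^2\rho^2+\mathcal O_5.$$
On the curve $\psi=\sin r$ this gives $\tau_r=r+O(r^3)$ and
$$\tau_r-\tau_\psi=\big(\tfrac12-B\big)r^3+O(r^4).$$
Therefore $0<\tau_r<\tau_\psi$ at $(r_*,\sin r_*)$ for small $r_*>0$, and also at a point $(r_*,\psi_*)$ slightly below it. Lemma \ref{sing} applies for all $L$ sufficiently close to $1$.

\subsection{Case (b)}
Here $C$ denotes absolute constants. Let $\kappa\ge8$, to be chosen below, and put
$$d=10^{-4}L^2/\kappa,\qquad r_2=\pi/2-10^{-4}L^2,\qquad r_1=r_2-d.$$
Choose a smooth even $\pi$-periodic function $\phi$ with $\phi(0)=0$ and the following properties on $[0,\pi/2]$:
\begin{itemize}
\item $\phi'$ is supported in $(r_1-d,r_2+d)$, with $0\le\phi'\le1/50$ and $|\phi''|\le C\kappa/L^2$;
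\item on $[r_1,r_2]$, $\phi'$ decreases linearly from $10^{-2}$ to $10^{-4}$, so that $\phi''=-99\kappa/L^2$.
\end{itemize}
Let $p=1$, $a=e^\phi\sin r$ and $b=e^{-\phi}$. On the part of $[0,\pi]$ where $\phi\ne0$ we have $0.99\le a\le1.01$ and $|a'|\le1/40$. By \eqref{curv}, $\sec_M\ge-C\kappa/L^2$. The radial Ricci curvature is
$$k\,(1-2\phi'\cot r-2\phi'^2)\ge k/2.$$
The Ricci curvature along $\Sp^k$ is $(k-1)(1-a'^2)/a^2-a''/a-ka'b'/(ab)$, which is also at least $k/2$ for large $k$. So we may take $\sigma=1/5$. It remains to verify the hypothesis of Lemma \ref{sing} with $\kappa\le C\log(2/L)$.

With $\chi=\psi^2/(a^2+\psi^2)$, the flow of $-\nabla W$ is
$$\dot r=(1-\chi)\Big(\frac{\psi^2}{a^2}\,\phi'-\cot r\Big),\qquad\dot\psi=-\frac{\psi}{a^2+\psi^2}.$$
Consider the trajectory starting at $(r_1,L/2)$. As long as $t\le1$ and $r\in[r_1,r_2]$, we have $L/6\le\psi\le L/2$, and hence $L^2/40\le\psi^2/a^2\le L^2/3$. Since $\cot r_1<2\cdot10^{-4}L^2$ and $\cot r_2>10^{-4}L^2$, it follows that $\dot r>0$ at $r_1$ and $\dot r<0$ at $r_2$. Thus the trajectory stays in $[r_1,r_2]$ during $[0,1]$.

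Afterwards it remains in the region $0<r\le r_2$, $0<\psi\le L/2$. The closure of this region contains no critical point of $W$, so the trajectory ends at $O$. The two half-axes are trajectories too, and therefore its angle $\Theta$ lies in $(0,\pi/2)$. By \eqref{tau}, $\tau_r$ and $\tau_\psi$ are positive on its final part.

Let a prime now denote differentiation along the trajectory backwards in time. Differentiating $\langle\nabla\tau,\nabla W\rangle=1$, we get
$$\tau_r'=-W_{rr}\tau_r+\beta\tau_\psi,\qquad\tau_\psi'=\beta\tau_r-W_{\psi\psi}\tau_\psi,$$
where $\beta=-W_{r\psi}=(a_r/a)\chi_\psi\ge0$. Hence $\tau_r,\tau_\psi>0$ on the whole trajectory, and $z=\tau_r/\tau_\psi$ satisfies
$$z'=\beta(1-z^2)-(W_{rr}-W_{\psi\psi})z.$$
During $[0,1]$ we have $L/C\le\beta\le CL$, $\chi\ge L^2/54$, $W_{\psi\psi}\le2$ and
$$W_{rr}=-\chi\phi_{rr}-\frac{1-\chi}{\sin^2r}+2\chi(1-\chi)\frac{a_r^2}{a^2}\ge\frac{99}{54}\kappa-2.$$
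Thus $W_{rr}-W_{\psi\psi}\ge\kappa$. If $\kappa\ge2C$, then wherever $z\ge L$ in this interval,
$$\Big(\frac1z\Big)'\ge\frac LC+\frac\kappa2\cdot\frac1z.$$
In particular, once $z<L$, this persists backwards in time. If $z\ge L$ held on all of $[0,1]$, we would get
$$\frac1L\ge\frac1{z(0)}\ge\frac{2L}{C\kappa}\big(e^{\kappa/2}-1\big).$$
This is false when $\kappa$ is a sufficiently large absolute multiple of $\log(2/L)$. Hence $0<\tau_r<L\tau_\psi$ at $(r_1,L/2)$, and Lemma \ref{sing} completes the proof of Theorem B.\qed

\end{document}
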